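\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{cite}
\usepackage{hyperref}

\allowdisplaybreaks[4]

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathrm{T}}

\begin{document}
\title[Wang's Counterexamples to Zagier's Duality Conjecture]
{A Short Proof of Wang's Counterexamples to Zagier's Duality Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zagier conjectured that the dual of a modular Nahm sum is again modular.
In 2024, Wang disproved this with two sums of rank four, using Bailey pairs.
We evaluate these two sums and their duals directly. A symmetry reduces the
four evaluations to two, and each of these follows by applying an elementary
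summation three times. The same argument gives counterexamples in every rank
$r\geq 3$.
\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec-intro}

Nahm's problem asks which series of the following shape are modular. For a
symmetric positive definite matrix $A\in\Q^{r\times r}$, a vector $B\in\Q^r$
and a scalar $C\in\Q$, the associated \emph{Nahm sum} is
\begin{align}\label{eq-Nahm}
f_{A,B,C}(q):=\sum_{n\in\N^r}
\frac{q^{\frac12 n^\T An+n^\T B+C}}{(q)_{n_1}\cdots(q)_{n_r}}.
\end{align}
We write $\N=\{0,1,2,\dots\}$ and $q^x=e^{2\pi \mathrm{i}x\tau}$ with
$\operatorname{Im}\tau>0$, and we put
\[
(a;q)_n:=\prod_{k=0}^{n-1}(1-aq^k),\qquad (q)_n:=(q;q)_n,\qquad
\eta(\tau):=q^{1/24}(q)_\infty .
\]
A Nahm sum is called \emph{modular} if it is a modular function for a subgroup
of finite index in $\mathrm{SL}_2(\Z)$. Our nonmodularity statements remain
true if arbitrary real weights and unitary multipliers are allowed.

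In his study of this problem, Zagier \cite[p.~50, (f)]{Zagier} proposed a
duality.
\begin{conj}\label{conj-dual}
If $f_{A,B,C}(q)$ is modular, then so is $f_{A^\star,B^\star,C^\star}(q)$, where
\[
(A^\star,B^\star,C^\star)=
\Big(A^{-1},\,A^{-1}B,\,\frac12B^\T A^{-1}B-\frac r{24}-C\Big).
\]
\end{conj}

The first counterexamples were found by L.~Wang \cite{Wang}. They are given by
\begin{align}\label{data-1}
A=\begin{pmatrix}1&0&0&-1/2\\0&1&0&-1/2\\0&0&1&-1/2\\-1/2&-1/2&-1/2&1\end{pmatrix},
\quad B_1=\begin{pmatrix}0\\1/2\\1/2\\-1/2\end{pmatrix},
\quad B_2=\begin{pmatrix}0\\1/2\\1/2\\0\end{pmatrix},
\end{align}
with dual data
\begin{align}\label{data-2}
A^\star=\begin{pmatrix}2&1&1&2\\1&2&1&2\\1&1&2&2\\2&2&2&4\end{pmatrix},
\quad B_1^\star=\begin{pmatrix}0\\1/2\\1/2\\0\end{pmatrix},
\quad B_2^\star=\begin{pmatrix}1\\3/2\\3/2\\2\end{pmatrix}.
\end{align}
Wang's proof passes through generalized Nahm sums of rank three. For
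\eqref{data-1} he splits these by parity and evaluates the four resulting
single sums with four new Bailey pairs and two forms of Bailey's lemma. Terms
of weight one appear and then cancel. For \eqref{data-2} he quotes two
identities from his work with B.~Wang \cite{WW24}.

Cao and Wang \cite{CW} later found counterexamples of rank three, and
Hakimoglu-Brown \cite[Section 23.4]{HB} gave a short treatment of those. The
matrix $A^\star$ also has an earlier history, since $2A$ is the Cartan matrix
$\mathcal C(D_4)$. Nahm sums for $2\mathcal C(D_r)^{-1}$ were evaluated by
Warnaar \cite{Warnaar}, who proved conjectures of Flohr, Grabow and Koehn, and
again by L.~Wang and S.~Wang \cite{WW25}.

The aim of this paper is a short proof of Wang's theorem that assumes none of
these results and uses no Bailey pairs. We recover all four of his evaluations.

\begin{theorem}[\cite{Wang,WW24}]\label{thm-id}
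For the data \eqref{data-1} and \eqref{data-2},
\begin{align}
f_{A,B_1,1/16}(q)&=3\frac{\eta^3(\tau)}{\eta^3(\tau/2)},\qquad
f_{A,B_2,1/16}(q)=\frac{\eta^3(\tau)}{\eta^3(\tau/2)},\label{id-1}\\
f_{A^\star,B_1^\star,1/48}(q)&=\frac34\,\frac{\eta(\tau)}{\eta(\tau/2)}
+\frac14\,\frac{\eta^3(\tau/2)}{\eta(\tau)},\label{id-2}\\
f_{A^\star,B_2^\star,25/48}(q)&=\frac14\,\frac{\eta(\tau)}{\eta(\tau/2)}
-\frac14\,\frac{\eta^3(\tau/2)}{\eta(\tau)}.\label{id-3}
\end{align}
\end{theorem}

Our main tool for \eqref{id-1} is the next identity. It replaces the three
indices at the fork of a Dynkin diagram of type $D$ by two indices. These are
the ends of the fork of a shorter diagram, so the identity can be iterated.

\begin{theorem}\label{thm-key}
Let $w_n:=q^{n^2/2}/(q)_n$. For $\ell\in\N$ and $d\in\Z$,
\begin{align}\label{key}
w_\ell\sum_{\substack{j,k\geq0\\ j-k=d}}w_jw_k\,q^{-\ell(j+k)/2}
=\frac{q^{d^2/2}}{(q)_\infty}
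\sum_{\substack{u,v\geq0\\ u+v=\ell}}w_uw_v\,q^{-d(u-v)/2}.
\end{align}
\end{theorem}

From Theorem \ref{thm-id} we deduce the main result of \cite{Wang}.

\begin{theorem}[{Wang \cite[Theorem 1.5]{Wang}}]\label{thm-counterexample}
For $i=1,2$, the Nahm sum $f_{A,B_i,1/16}(q)$ is modular, whereas there is no
$C'$ for which $f_{A^\star,B_i^\star,C'}(q)$ is modular.
\end{theorem}

The number of iterations plays no role in the argument, and so we obtain the
following extension.

\begin{theorem}\label{thm-general}
Let $r\geq3$, and let $M_r=\frac12\mathcal C(D_r)$ be the symmetric matrix with
\[
n^\T M_rn=\sum_{\nu=1}^r n_\nu^2-(n_1+n_2)n_3-\sum_{\nu=3}^{r-1}n_\nu n_{\nu+1}.
\]
Let $B$ be either $(\frac12,\frac12,0,\dots,0)^\T$ or
$(\frac12,\frac12,-\frac12,0,\dots,0)^\T$, and let
$C_r=\frac{r-1}{4r}-\frac{r-1}{24}$. Then $f_{M_r,B,C_r}(q)$ is modular,
whereas there is no $C'$ for which $f_{M_r^{-1},M_r^{-1}B,C'}(q)$ is modular.
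\end{theorem}

The case $r=3$ gives the examples of Cao and Wang, and the case $r=4$ is
Theorem \ref{thm-counterexample} with the indices permuted.

Two of our steps are borrowed, and we reprove both. The symmetry argument of
Lemma \ref{lem-sym} is the one applied in rank three, in the form of a
derivative, in \cite[Section 23.4]{HB}. The iteration of the Durfee rectangle
identity on the dual side is the second proof of \cite[Theorem 1.2]{WW25}.
Moreover, \eqref{id-2} and its analogue in rank $r$ follow from the case
$\lambda=1$ of Warnaar's identities \cite{Warnaar}. What we add is the
iteration of \eqref{key}, which makes the modular side as easy as the dual
side, and its consequence, Theorem \ref{thm-general}. The matrix
$\frac12\mathcal C(D_r)$ is also discussed in the closing section of
\cite{WW25}, and we claim no priority for its relation to theta series.

Section \ref{sec-pre} collects the classical formulas that we use, together
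with two lemmas. Theorems \ref{thm-id}--\ref{thm-general} are proved in
Section \ref{sec-proof}.

\section{Preliminaries}\label{sec-pre}

By analytic continuation it is enough to prove $q$-series identities for
$0<q<1$. Every sum that we rearrange then has positive terms or converges
absolutely. An index $n$ occurring in $(q)_n$ or $w_n$ is always nonnegative.

We use Euler's identity, the $q$-binomial theorem and the Jacobi triple product
\cite[Corollary 2.2, Theorems 3.3 and 2.8]{Andrews}:
\begin{align}
(-zq^{1/2};q)_\infty&=\sum_{n\geq0}w_nz^n,\label{Euler}\\
(-zq^{1/2};q)_\ell&=\sum_{u+v=\ell}\frac{(q)_\ell}{(q)_u(q)_v}\,q^{v^2/2}z^v,
\label{binomial}\\
(-zq^{1/2};q)_\infty(-q^{1/2}/z;q)_\infty
&=\frac1{(q)_\infty}\sum_{m\in\Z}q^{m^2/2}z^m.\label{JTP}
\end{align}
Two familiar consequences of \eqref{JTP}, due to Gauss and Jacobi
\cite[Eq.~(1.3.14), Theorem 1.3.9]{Berndt}, read as follows in base $q^{1/2}$:
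\begin{align}
\sum_{m\geq1}q^{m(m-1)/4}=\sum_{d\in\Z}q^{d^2-d/2}
&=q^{-1/16}\frac{\eta^2(\tau)}{\eta(\tau/2)},\label{Gauss}\\
\sum_{d\in\Z}(1-4d)q^{d^2-d/2}&=q^{-1/16}\eta^3(\tau/2).\label{Jacobi}
\end{align}

We also use the Durfee rectangle identity and its limiting form
\cite[Eqs.~(13), (27)]{Zagier}: for $m,n\in\N$ and $d\in\Z$,
\begin{align}\label{Durfee}
\sum_{\substack{j+\ell=m\\ k+\ell=n}}\frac{q^{jk}}{(q)_j(q)_k(q)_\ell}
=\frac1{(q)_m(q)_n},\qquad
\sum_{j-k=d}\frac{q^{jk}}{(q)_j(q)_k}=\frac1{(q)_\infty}.
\end{align}
To recall the proof, assume by symmetry that $d=m-n\geq0$. In a partition with
parts at most $m$, take the largest rectangle with $k$ rows and $j=k+d$
columns. The pieces to its right and below it are generated by
$(q)_n/((q)_k(q)_{n-k})$ and $1/(q)_j$, which gives the first formula. Dropping
the bound on the parts gives the second.

Our first lemma expresses two Nahm sums through a single auxiliary sum. Let
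$e_1,\dots,e_r$ be the standard basis of $\Q^r$.

\begin{lemma}\label{lem-sym}
Let $M\in\Q^{r\times r}$ be symmetric and positive definite. Suppose that $M$
is unchanged when two indices $a\neq b$ are interchanged, and that
$M_{aa}-M_{ab}=1$. Put $V=\frac12(e_a+e_b)$, $\kappa=\frac12(M_{aa}-1)$ and
\[
S_M(d):=\sum_{\substack{n\in\N^r\\ n_a-n_b=d}}
\frac{q^{\frac12n^\T Mn}}{(q)_{n_1}\cdots(q)_{n_r}}.
\]
Then
\begin{align}\label{sym}
f_{M,V,0}(q)=\sum_{d\in\Z}(1-d)\,q^{-d/2}S_M(d),\qquad
f_{M,MV,\kappa}(q)=\sum_{d\in\Z}d\,q^{-d/2}S_M(d).
\end{align}
\end{lemma}

\begin{proof}
Let $t_B(n)$ be the summand of $f_{M,B,0}(q)$, taken to be $0$ for
$n\notin\N^r$. The hypotheses give $M(e_a-e_b)=e_a-e_b$, and hence
$Me_a=MV+\frac12(e_a-e_b)$. Writing $1=q^{n_a}+(1-q^{n_a})$, we therefore get
\begin{align}\label{split}
q^{-(n_a-n_b)/2}\,t_0(n)=t_V(n)+q^\kappa\,t_{MV}(n-e_a).
\end{align}
Both $t_V(n)$ and $t_{MV}(n)$ are symmetric in $n_a$ and $n_b$, so
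\[
\sum_n(n_a-n_b)\,t_V(n)=0,\qquad \sum_n(1-n_a+n_b)\,t_{MV}(n-e_a)=0.
\]
Now multiply \eqref{split} by $1-n_a+n_b$, or by $n_a-n_b$, and sum over $n$.
\end{proof}

By a \emph{form of weight $k$} we mean a weakly holomorphic modular form of
integral weight $k$ on some principal congruence subgroup $\Gamma(N)$. It is
classical that $\eta^s(\tau)\eta^t(\tau/2)$ is a form of weight $(s+t)/2$ for
integers $s,t$ with even sum. Our second lemma shows that no power of $q$ can
compensate for a mixture of weights.

\begin{lemma}\label{lem-weight}
Let $g$ and $h\neq0$ be forms of weights $0$ and $1$, and suppose that the
leading coefficient of the $q$-expansion of $h$ has absolute value less than
$1$. If a Nahm sum $F$ equals $q^c(g+h)$ for a constant $c$, then $F$ is not
modular of any weight.
\end{lemma}

\begin{proof}
Suppose that $F$ has weight $k\in\mathbb R$ on a subgroup $\Gamma$ of finite
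index, possibly with a unitary multiplier. Choose $N\geq1$ such that $g$ and
$h$ are forms on $\Gamma(N)$ and
$\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)\in\Gamma$. Fix
$\tau$, and let $m\to\infty$ through multiples of $N$. Then
$\tau_m:=\tau/(m\tau+1)\to0$, and so
\[
|m\tau+1|^{k-1}|F(\tau)|=\frac{|F(\tau_m)|}{|m\tau+1|}
=\big|e^{2\pi\mathrm{i}c\tau_m}\big|\,
\Big|\frac{g(\tau)}{m\tau+1}+h(\tau)\Big|\longrightarrow|h(\tau)|.
\]
As $h\neq0$, this forces $k=1$, and then $|F|=|h|$ everywhere. Letting
$\tau\to\mathrm{i}\infty$ gives a contradiction, since the leading coefficient
of a Nahm sum is a positive integer.
\end{proof}

\section{Proofs of the Theorems}\label{sec-proof}

\begin{proof}[Proof of Theorem \ref{thm-key}]
We apply \eqref{Euler}, detach $\ell$ factors from the second product, and then
apply \eqref{JTP} and \eqref{binomial}:
\begin{align*}
\sum_{j,k\geq0}w_jw_k\,q^{-\ell(j+k)/2}z^{j-k}
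&=(-zq^{\frac{1-\ell}2};q)_\infty\,(-q^{\frac{1-\ell}2}/z;q)_\infty\\
&=(-zq^{\frac{1-\ell}2};q)_\infty\,(-q^{\frac{1+\ell}2}/z;q)_\infty\,
(-q^{\frac{1-\ell}2}/z;q)_\ell\\
&=\frac1{(q)_\infty}\sum_{m\in\Z}q^{m(m-\ell)/2}z^m
\sum_{u+v=\ell}\frac{(q)_\ell}{(q)_u(q)_v}\,q^{-uv/2}z^{-v}.
\end{align*}
Multiply by $w_\ell$ and take the coefficient of $z^d$, so that $m=d+v$ and
$m-\ell=d-u$. The result is \eqref{key}, because
\[
(u+v)^2+(d+v)(d-u)-uv=d^2+u^2+v^2-d(u-v).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-id}]
Write $n=(i,j,k,\ell)^\T$. Lemma \ref{lem-sym} applies to both $A$ and
$A^\star$ with $(a,b)=(2,3)$, that is, with $d=j-k$. We have
\[
(V,MV,\kappa)=
\begin{cases}(B_2,B_1,0)&\text{if }M=A,\\
(B_1^\star,B_2^\star,\frac12)&\text{if }M=A^\star.\end{cases}
\]
It remains to compute $S_A(d)$ and $S_{A^\star}(d)$.

(1) We use \eqref{key} three times, with $\ell$, $i$ and $0$ in the role of
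$\ell$:
\begin{align}
S_A(d)&=\sum_{i,\ell\geq0}w_i\,q^{-i\ell/2}\,
w_\ell\sum_{j-k=d}w_jw_k\,q^{-\ell(j+k)/2}\nonumber\\
&=\frac1{(q)_\infty}\sum_{x\in\Z}q^{(d^2-dx)/2}
\sum_{i\geq0}w_i\sum_{u-v=x}w_uw_v\,q^{-i(u+v)/2}\nonumber\\
&=\frac1{(q)_\infty^2}\sum_{x,y\in\Z}q^{(d^2-dx+x^2-xy)/2}
\sum_{u-v=y}w_uw_v\nonumber\\
&=\frac1{(q)_\infty^3}\sum_{x,y\in\Z}q^{(d^2-dx+x^2-xy+y^2)/2}.\label{SA}
\end{align}
The vector $m=(x,\,d-x+y,\,d-y)$ runs once through the points of $\Z^3$ with
coordinate sum $2d$, and $|m|^2=2(d^2-dx+x^2-xy+y^2)$. Hence
\[
q^{-d/2}S_A(d)=\frac1{(q)_\infty^3}
\sum_{m_1+m_2+m_3=2d}\ \prod_{\nu=1}^3q^{m_\nu(m_\nu-1)/4}.
\]
The product is invariant under the three reflections $m_\nu\mapsto1-m_\nu$.
Each orbit in $\Z^3$ has eight points, exactly one of which has all
$m_\nu\geq1$. Four of the eight have even coordinate sum, and among these four
each coordinate takes each of its two values twice. Their twelve coordinates
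thus add up to $6$. So the four values of $d$ add up to $3$, and the four
values of $1-d$ add up to $1$. By \eqref{sym},
\[
f_{A,B_1,0}(q)=3f_{A,B_2,0}(q),\qquad
f_{A,B_2,0}(q)=\Big(\frac1{(q)_\infty}\sum_{m\geq1}q^{m(m-1)/4}\Big)^3,
\]
and \eqref{id-1} follows from \eqref{Gauss}.

(2) The dual quadratic form is
\[
\tfrac12n^\T A^\star n=(j-k)^2+jk+(j+\ell)(k+\ell)+(j+\ell+i)(k+\ell+i).
\]
Put $(j',k')=(j+\ell,k+\ell)$ and $(j'',k'')=(j'+i,k'+i)$. We use
\eqref{Durfee} three times, first summing over $\ell$ with $j',k'$ fixed, and
next over $i$ with $j'',k''$ fixed:
\begin{align}
S_{A^\star}(d)
&=q^{d^2}\sum_{i\geq0}\sum_{j'-k'=d}
\frac{q^{j'k'+(j'+i)(k'+i)}}{(q)_{j'}(q)_{k'}(q)_i}\nonumber\\
&=q^{d^2}\sum_{j''-k''=d}\frac{q^{j''k''}}{(q)_{j''}(q)_{k''}}
=\frac{q^{d^2}}{(q)_\infty}.\label{SAstar}
\end{align}
By \eqref{sym},
\[
f_{A^\star,B_1^\star,0}(q)=\frac1{(q)_\infty}\sum_{d\in\Z}(1-d)q^{d^2-d/2},
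\qquad
f_{A^\star,B_2^\star,1/2}(q)=\frac1{(q)_\infty}\sum_{d\in\Z}d\,q^{d^2-d/2}.
\]
Since $1-d=\frac34+\frac14(1-4d)$ and $d=\frac14-\frac14(1-4d)$, the identities
\eqref{id-2} and \eqref{id-3} follow from \eqref{Gauss} and \eqref{Jacobi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-counterexample}]
The right sides in \eqref{id-1} are forms of weight $0$. By \eqref{id-2} and
\eqref{id-3}, Lemma \ref{lem-weight} applies to $f_{A^\star,B_i^\star,C'}(q)$
for every $C'$, with $h=\pm\frac14\eta^3(\tau/2)/\eta(\tau)$.
\end{proof}

This completes the proof of Wang's theorem. For its extension we also need the
classical modularity of theta series \cite[Section 2]{Shimura}. If $L$ is a
positive definite rational lattice of rank $s$ and $\lambda\in L\otimes\Q$,
then $\eta^{-s}(\tau)\sum_{v\in\lambda+L}q^{|v|^2/4}$ is a form of weight $0$.
If $\alpha,\beta\in\Q$ and $\beta>0$, then
$\eta^{-1}(\tau)\sum_{x\in\alpha+\Z}xq^{\beta x^2}$ is a form of weight $1$.

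\begin{proof}[Proof of Theorem \ref{thm-general}]
Lemma \ref{lem-sym} applies to $M_r$ and $M_r^{-1}$ with $(a,b)=(1,2)$, as both
commute with the interchange of $e_1,e_2$ and fix $e_1-e_2$. The two vectors
$B$ are $V$ and $M_rV$, and their duals are $M_r^{-1}V$ and $V$.

(1) As in \eqref{SA}, we use \eqref{key} with $n_3,\dots,n_r,0$ in the role of
$\ell$. With $x_1=d$ this gives
\[
S_{M_r}(d)=\frac1{(q)_\infty^{r-1}}\sum_{x_2,\dots,x_{r-1}\in\Z}q^{Q(x)/2},
\qquad Q(x)=\sum_{\nu=1}^{r-1}x_\nu^2-\sum_{\nu=1}^{r-2}x_\nu x_{\nu+1}.
\]
As $x$ runs through $\Z^{r-1}$, the vector
$m=(1-x_1,\,x_1-x_2,\dots,x_{r-2}-x_{r-1},\,x_{r-1})$ runs once through the
points of $\Z^r$ with coordinate sum $1$. We have $1-d=m_1$ and
$(Q(x)-d)/2=(|m|^2-1)/4$. By the symmetry in $m_1,\dots,m_r$, the factors $1-d$
and $d$ in \eqref{sym} may be replaced by $\frac1r$ and $\frac{r-1}r$. Finally,
$v=m-\frac1r(1,\dots,1)$ runs through a rational coset of the lattice
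$\{v\in\Z^r:\sum v_\nu=0\}$, and $|m|^2-1=|v|^2-\frac{r-1}r$. Therefore
\[
f_{M_r,V,C_r}(q)=\frac1{r\,\eta^{r-1}(\tau)}\sum_vq^{|v|^2/4},\qquad
f_{M_r,M_rV,C_r}(q)=(r-1)f_{M_r,V,C_r}(q),
\]
and both sums are modular.

(2) The matrix $2M_r$ is the Gram matrix of $\alpha_1=e_1+e_2$ and
$\alpha_\nu=e_\nu-e_{\nu-1}$ ($2\leq\nu\leq r$). Hence
$\frac12n^\T M_r^{-1}n=|y|^2$, where $y$ is determined by
$\alpha_\nu^\T y=n_\nu$. Put $s_2=0$ and $s_\nu=n_3+\dots+n_\nu$ for
$\nu\geq3$. Then $y_1=d/2$ and $y_\nu=\frac12(n_1+n_2)+s_\nu$ for $\nu\geq2$,
so that
\[
\tfrac12n^\T M_r^{-1}n=\frac{rd^2}4+\sum_{\nu=2}^r(n_1+s_\nu)(n_2+s_\nu).
\]
As in \eqref{SAstar}, $r-1$ applications of \eqref{Durfee} give
$S_{M_r^{-1}}(d)=q^{rd^2/4}/(q)_\infty$. By \eqref{sym}, the two dual sums are,
up to powers of $q$, equal to $\frac{r-1}rg-h$ and $\frac1rg+h$, where
\[
g=\frac1{\eta(\tau)}\sum_{x\in\Z-1/r}q^{rx^2/4},\qquad
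h=\frac1{\eta(\tau)}\sum_{x\in\Z-1/r}x\,q^{rx^2/4}.
\]
Since $r\geq3$, the leading term of $h$ comes from $x=-1/r$ alone and has
coefficient $-1/r$. Lemma \ref{lem-weight} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Andrews}
G.E. Andrews, \emph{The Theory of Partitions}, Addison--Wesley, 1976; reissued,
Cambridge University Press, 1998.

\bibitem{Berndt}
B.C. Berndt, \emph{Number Theory in the Spirit of Ramanujan}, American
Mathematical Society, 2006.

\bibitem{CW}
Z. Cao and L. Wang, Some new modular rank three Nahm sums from a lift-dual
operation, arXiv:2412.15767.

\bibitem{HB}
C. Hakimoglu-Brown, Exceptional families and finiteness for modular Nahm sums
of rank three, arXiv:2612.29782.

\bibitem{Shimura}
G. Shimura, On modular forms of half integral weight, Ann. of Math. (2) 97
(1973), 440--481.

\bibitem{WW24}
B. Wang and L. Wang, Proofs of Mizuno's conjectures on rank three Nahm sums of
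index $(1,2,2)$, arXiv:2407.21725.

\bibitem{Wang}
L. Wang, Counterexamples to Zagier's duality conjecture on Nahm sums,
arXiv:2411.09701.

\bibitem{WW25}
L. Wang and S. Wang, Nahm sum identities for Cartan matrices of type $D_k$,
arXiv:2512.07790.

\bibitem{Warnaar}
S.O. Warnaar, Proof of the Flohr--Grabow--Koehn conjectures for characters of
logarithmic conformal field theory, arXiv:0704.3118.

\bibitem{Zagier}
D. Zagier, The dilogarithm function, in \emph{Frontiers in Number Theory,
Physics, and Geometry II}, Springer, 2007, 3--65.

\end{thebibliography}
\end{document}
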